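\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\rk}{\operatorname{rk}}
\title{The Probability of Reachability for Arbitrary Networks of Linear Systems over Finite Fields with Applications to Concatenated Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random linear systems over a field with $q$ elements that are coupled by an arbitrary fixed interconnection. Let $c$ be the smallest rank of a cut of the network. If $c\geq1$ and the nodes have more than $c$ states, reachability fails with probability $\gamma q^{-c}+O(q^{-c-1})$, where $\gamma$ is the number of minimum cuts generated by at most $c+1$ nodes. The exponent is determined for all state dimensions. Over a fixed field, the probabilities of reachability and of minimality converge exponentially fast to Euler products as the state dimensions grow. This yields the limiting probability that an arbitrary concatenation of convolutional codes is non-catastrophic. We also prove that the exact probability of reachability is in general not a rational function of $q$.
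\end{abstract}

\section{Introduction}

Since the work of Lin \cite{lin}, the reachability of interconnected systems has mostly been treated as a generic property; see \cite{zz} for criteria that allow nodes of higher order. Over a finite field, a generic property can fail with substantial probability, or even for every choice of the parameters. Sundaram and Hadjicostis \cite{sh} gave sufficient conditions for systems with a prescribed zero pattern over large fields. Helmke, Jordan and Lieb \cite{hjl} counted reachable pairs and estimated the probability of reachability for parallel connections of single-input systems. They described this as a first step towards the same probability for networks, as studied by Fuhrmann and Helmke \cite{fh}.

Lieb \cite{l1} settled the parallel connection of $N$ systems with $r$ inputs. Over a field with $1/t$ elements, it is reachable with probability
\begin{equation}\label{lieb}
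1-\sum_{y=1}^{r+1}\binom Ny t^r+O(t^{r+1}).
\end{equation}
Her proof counts mutually left coprime polynomial matrices. She studied the natural density of such matrices in \cite{l2}, and her thesis \cite{l3} also considers other interconnections. To our knowledge, no formula of this kind is known for a general network.

In this article, we prove one. The interconnection may contain feedback loops and arbitrary linear combinations of signals, and the nodes may have different sizes. The answer is a min-cut law: under a mild condition on the state dimensions, the network is reachable with probability
$$1-\gamma\,t^c+O(t^{c+1}).$$
Here, $c$ is the smallest number of independent signals that enter a nonempty set of nodes, and $\gamma$ counts the minimum cuts that are generated by at most $c+1$ nodes. In a parallel connection, every nonempty set of nodes is a minimum cut, which explains both the binomial coefficients in \eqref{lieb} and the point at which their sum stops. We also treat a fixed field, such as the binary one, about which expansions in $t$ say nothing.

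Some of the ideas have predecessors. The qualitative condition $c\geq1$ belongs to the theory of generic reachability mentioned above. Failure probabilities governed by a minimum cut occur in random network coding \cite{byz}. Our description of $\gamma$ was suggested by Lov\'asz's theorem on generic hyperplane sections of subspace arrangements \cite{lov}, although the proof does not use it. Irreducible polynomials of large degree are handled by a variant of the sieve of Ekedahl \cite{eke} and Poonen \cite{poo}.

Section 2 introduces networks, cuts and the tools for counting. Section 3 deals with large fields and ends with the main result, Theorem \ref{main}. In Section 4, we obtain the Euler products for a fixed field. Section 5 applies the results to standard interconnections and to convolutional codes, and shows why no polynomial formula can cover all networks.

\section{Preliminaries}
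\subsection{Networks and Their Cuts}

Let $\F$ be a field with $q=1/t$ elements and $\Fb$ its algebraic closure. Each \textbf{node} $i\in V=\{1,\hdots,N\}$ is a system
$$x_i(\tau+1)=A_ix_i(\tau)+B_iv_i(\tau),\qquad w_i(\tau)=C_ix_i(\tau)$$
with $n_i\geq1$ states, $m_i\geq1$ inputs and $p_i\geq1$ outputs. For $S\subset V$, set $n(S)=\sum_{i\in S}n_i$ and $m(S)=\sum_{i\in S}m_i$, and let $n=n(V)$, $m=m(V)$. Subscripts $i$ and $S$ select the corresponding blocks of vectors and matrices.

As in \cite{fh}, the nodes are coupled to each other, to an external input $u$ and to an external output $y$ by
$$v=Kw+Lu,\qquad y=Mw,$$
where $K,L,M$ are fixed matrices over $\F$. Let $\Sigma=(A,B,C)$ consist of the block diagonal matrices formed by the $A_i,B_i,C_i$. The \textbf{network} is the system
$$(\mathcal A,\mathcal B,\mathcal C)=(A+BKC,\ BL,\ MC).$$
We choose all entries of the $A_i,B_i,C_i$ independently and uniformly from $\F$. The probability that the network is reachable is denoted by $\cP$, and the probability that it is minimal, i.e. reachable and observable, by $\cP^{\min}$.

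A \textbf{mode} of $\Sigma$ is a pair $(z,\xi)$ with $z\in\Fb$, $0\neq\xi\in\Fb^{1\times n}$, $\xi\mathcal A=z\xi$ and $\xi\mathcal B=0$. By the Hautus test, the network is reachable if and only if it has no mode. With $\beta=\xi B$, the conditions on a mode are $\beta L=0$ and
\begin{equation}\label{mode}
\xi_iB_i=\beta_i,\qquad \xi_iA_i+(\beta K)_iC_i=z\xi_i\qquad(i\in V).
\end{equation}

\begin{definition}\ \\
A \textbf{cut} is a nonempty subset $S\subset V$, possibly $V$ itself. Its \textbf{rank} is
$$c(S)=\rk\,[\,L_S\ \ K_{S,V\setminus S}\,].$$
We set $c=\min_Sc(S)$ and call $S$ a \textbf{minimum cut} if $c(S)=c$. A node is a \textbf{sink} if its block column of $K$ is zero.
\end{definition}

Note that $c\leq c(\{i\})\leq m_i$ for all $i$. Over any extension field of $\F$, the space of row vectors
$$Z(S)=\{\beta\ |\ \beta L=0,\ \text{and}\ \beta_j=0,\ (\beta K)_j=0\ \text{for all}\ j\notin S\}$$
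has dimension $m(S)-c(S)$.

\begin{lemma}\label{lattice}\ \\
If two minimum cuts $S,T$ intersect, then $S\cap T$ and $S\cup T$ are minimum cuts.
\end{lemma}

\begin{proof}
One has $Z(S)\cap Z(T)=Z(S\cap T)$ and $Z(S)+Z(T)\subset Z(S\cup T)$. Taking dimensions gives $c(S\cap T)+c(S\cup T)\leq c(S)+c(T)=2c$.
\end{proof}

\begin{definition}\ \\
If a nonempty set $Y\subset V$ lies in some minimum cut, then by Lemma \ref{lattice}, it lies in a smallest one, which we call the cut \textbf{generated} by $Y$. A minimum cut is \textbf{essential} if it is generated by a set of at most $c+1$ nodes. The number of essential cuts is denoted by $\gamma$.
\end{definition}

The quantities obtained from $(K^\top,M^\top)$ in place of $(K,L)$ are denoted by $c^*(S)$, $c^*$ and $\gamma^*$. By duality, they play the same role for observability.

\begin{lemma}\label{disjoint}\ \\
Let $c\geq1$ and let $S$ be a minimum cut that is not essential. Then there are pairwise disjoint nonempty sets $J_1,\hdots,J_{c+2}\subset S$ such that every $S\setminus J_a$ is a minimum cut.
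\end{lemma}

\begin{proof}
Let $Y$ be a generating set of $S$ that is minimal under inclusion, so $|Y|\geq c+2\geq3$. For $y\in Y$, the cut $S_y$ generated by $Y\setminus\{y\}$ is a proper subset of $S$. For $y\neq y'$, the cuts $S_y$ and $S_{y'}$ intersect. Their union is therefore a minimum cut containing $Y$, and hence equals $S$. Thus, the sets $S\setminus S_y$ are pairwise disjoint.
\end{proof}

\subsection{Tools for Counting}

\begin{theorem}\cite{hjl}\label{single}\ \\
A uniformly random pair with $s$ states and $l\geq1$ inputs is reachable with probability $\prod_{j=l}^{s+l-1}(1-t^j)$. This number is greater than $1/4$.
\end{theorem}

In Section 3, all constructible sets are taken over $\Fb$, and a point is called \textbf{rational} if it is defined over $\F$. Each set that we count is described by a formula that depends only on the sizes of the matrices and has the entries of $K$ and $L$ as parameters. By elimination of quantifiers, it is defined by boundedly many polynomials of bounded degree. Hence, the constants in the following standard estimates depend only on these sizes.

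\begin{lemma}\cite{lw}\label{lw}\ \\
A constructible set of dimension at most $e$ has $O(q^e)$ rational points. An irreducible closed set of dimension $e$ that is defined over $\F$ has $q^e+O(q^{e-1/2})$ rational points.
\end{lemma}

Finally, a \textbf{prime} is a monic irreducible polynomial in $\F[z]$, and $\varphi_d\leq q^d$ is the number of primes of degree $d$.

\subsection{Polynomial Descriptions}

If node $i$ is reachable, there is a unique right coprime factorization $(zI-A_i)^{-1}B_i=X_iQ_i^{-1}$ with $Q_i$ in \textbf{Kronecker-Hermite form} \cite{fh}. This means that the diagonal entries of $Q_i$ are monic, of degrees $\kappa_1,\hdots,\kappa_{m_i}$, and that the $(a,b)$-entry has degree less than $\min(\kappa_a,\kappa_b)$ for $a<b$ and less than $\min(\kappa_a,\kappa_b+1)$ for $a>b$. One has $\sum_a\kappa_a=n_i$, and every such matrix belongs to exactly $|GL_{n_i}(\F)|$ reachable pairs; see \cite[Subsection 5.1]{l1}. We set $P_i=C_iX_i$ and let $X,Q,P$ be the corresponding block diagonal matrices.

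\begin{lemma}\label{free}\ \\
Let $1\leq h\leq n_i/(m_i+1)$ and condition on the reachability of node $i$. With probability at least $1-4t^h$, all $\kappa_a$ are at least $h$. Given such degrees and all coefficients of $z^h,z^{h+1},\hdots$ in $Q_i$ and $P_i$, the remaining coefficients of their entries are independent and uniform.
\end{lemma}

\begin{proof}
The map $C_i\mapsto C_iX_i$ is injective by reachability. By strict properness, it takes values in the space of matrices whose $a$-th column has degree less than $\kappa_a$ for all $a$. This space has dimension $p_in_i$, so the map is bijective. Hence, $(Q_i,P_i)$ is uniform subject to the degree restrictions, which gives the second statement.

If a column $\sum_{l<h}v_lz^l$ of $Q_i$ has degree less than $h$, then $(zI-A_i)X_i=B_iQ_i$ implies $\sum_{l<h}A_i^lB_iv_l=0$. So the columns of $[B_i\ A_iB_i\ \cdots\ A_i^{h-1}B_i]$ are dependent. Without the conditioning, reveal these columns from left to right. As long as they are independent, the next one is uniform. Thus, a dependence has probability at most $\sum_{l<m_ih}t^{n_i-l}\leq t^h$. By Theorem \ref{single}, the conditioning costs a factor of at most $4$.
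\end{proof}

The following criterion is of the type developed in \cite{fh}. We include the proof because we do not assume that the nodes are observable.

\begin{proposition}\label{crit}\ \\
In a reachable network, all nodes are reachable. If all nodes are reachable, the network is reachable if and only if $[\,Q-KP\ \ L\,]$ is left prime, and observable if and only if $\begin{pmatrix}Q-KP\\ MP\end{pmatrix}$ is right prime.
\end{proposition}

\begin{proof}
A mode of a single node, extended by zeros, solves \eqref{mode} with $\beta=0$. Now let all nodes be reachable and evaluate at $z\in\Fb$. The matrices $[\,zI-A\ \ -B\,]$ and $\binom XQ$ have ranks $n$ and $m$, and their product is zero. So each of them spans the annihilator of the other.

Equations \eqref{mode} say $\xi[\,zI-A\ \ -B\,]=[\,\beta KC\ \ -\beta\,]$. For given $\beta$, this has a solution exactly if $\beta(Q-KP)=0$, and the solution is nonzero exactly if $\beta\neq0$. Similarly, $\mathcal Ax=zx$ holds exactly if $x=X\zeta$ and $KCx=Q\zeta$ for some $\zeta$, i.e. if $x=X\zeta$ with $(Q-KP)\zeta=0$. In this case, $\mathcal Cx=MP\zeta$, and $x\neq0$ is equivalent to $\zeta\neq0$. Since primeness means full rank at every $z\in\Fb$, the claims follow.
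\end{proof}

\section{Probability of Reachability over Large Fields}

In this section, implied constants depend only on the sizes of the matrices, including the $n_i$. They do not depend on $\F$ or on the entries of $K$ and $L$.

Let $\mathcal X$ be the affine space of all $\Sigma$ over $\Fb$, let $\nu$ be its dimension and let $\cU\subset\mathcal X$ be the closed set of unreachable networks. Let $\cI$ be the set of triples $(\Sigma,z,[\xi])$ such that $(z,\xi)$ is a mode of $\Sigma$, where $[\xi]$ is the line spanned by $\xi$. The projection $\pi:\cI\to\cU$ is surjective. We first count the points of $\cI$ and then determine where $\pi$ is injective.

\begin{definition}\ \\
For given $\Sigma$, the \textbf{type} of a row vector $\xi\neq0$ is the pair $(S,T)$ with
$$S=\{i\ |\ \xi_i\neq0\},\qquad T=\{i\ |\ (\xi_i,(\xi BK)_i)\neq0\}.$$
Let $\cI_{S,T}$ be the part of $\cI$ of type $(S,T)$ and $\cI_S=\cI_{S,S}$. For $\emptyset\neq S\subset T\subset V$, set
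$$c(S,T)=\rk\,[\,L_S\ \ K_{S,V\setminus T}\,]+n(T\setminus S).$$
\end{definition}

\begin{lemma}\label{strata}\ \\
The set $\cI_{S,T}$ is empty or irreducible of dimension $\nu-c(S,T)$. The set $\cI_S$ has $q^{\nu-c(S)}(1+O(t))$ rational points.
\end{lemma}

\begin{proof}
The pairs $(z,[\xi])$ with support $S$ form an irreducible variety of dimension $n(S)$. For fixed $\xi$, the map $B\mapsto(\xi B)_S$ is surjective. Therefore, the equation $(\xi B)_S[\,L_S\ \ K_{S,V\setminus T}\,]=0$ defines a space of matrices $B$ of codimension $\rk\,[\,L_S\ \ K_{S,V\setminus T}\,]$. On it, we impose the open condition $(\xi BK)_i\neq0$ for $i\in T\setminus S$. Finally, \eqref{mode} puts one nontrivial affine condition on each column of $\binom{A_i}{C_i}$ for $i\in T$, and none for $i\notin T$.

Thus, $\cI_{S,T}$ is an affine bundle over an open subset of a vector bundle and has the stated dimension. For $T=S$, there is no open condition, and the number of rational points is
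$$\frac{q}{q-1}\prod_{i\in S}(q^{n_i}-1)\cdot q^{\nu-c(S)-n(S)}.$$
\end{proof}

This already determines the exponent for arbitrary state dimensions.

\begin{theorem}\label{exponent}\ \\
If $c=0$, the network is never reachable. If $c\geq1$ and $\bar c=\min_{S,T}c(S,T)$, then $\cU$ has codimension $\bar c$ and
$$\cP=1-\bar\gamma\,t^{\bar c}+O(t^{\bar c+1/2}),$$
where $\bar\gamma\geq1$ is the number of irreducible components of $\cU$ of this codimension.
\end{theorem}

\begin{proof}
Lemma \ref{strata} gives $\operatorname{codim}\cU\geq\bar c$. Conversely, fix $(S,T)$ and let the columns of $H$ be a basis of the column space of $[\,L_S\ \ K_{S,V\setminus T}\,]$. The polynomial map
$$\Sigma\mapsto(\mathcal A_{S,S},\ [\,B_{S,S}H\ \ \mathcal A_{S,T\setminus S}\,])$$
takes values in the space of pairs with $n(S)$ states and $c(S,T)$ inputs. A mode of this pair, extended by zeros, is a mode of $\Sigma$. This settles the case $c=0$.

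The unreachable pairs form an irreducible closed set, by Lemma \ref{strata} for a single node. Its codimension is $c(S,T)$, by Theorem \ref{single} and Lemma \ref{lw}. Its preimage contains $\Sigma=0$. By the affine dimension theorem, applied to the graph of the map, the preimage has codimension at most $c(S,T)$. Hence, $\operatorname{codim}\cU=\bar c$. Every component of $\cU$ is the closure of some $\pi(\cI_{S,T})$ and is therefore defined over $\F$. Now apply Lemma \ref{lw}.
\end{proof}

To identify the constant, we assume for the rest of this section that
\begin{equation}\label{H}
c\geq1\quad\text{and}\quad n_i>c\ \text{ for every node $i$ that is not a sink}.
\end{equation}
If a type $(S,T)$ occurs, then $T\setminus S$ contains no sink. So $\dim\cI=\nu-c$, and the only pieces of this dimension are the $\cI_S$ for minimum cuts $S$. We write
$$E(\Sigma,z)=\{\xi\ |\ \xi\mathcal A=z\xi,\ \xi\mathcal B=0\}.$$

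\begin{lemma}\label{ess}\ \\
If $S$ is essential, then $\dim E(\Sigma,z)=1$ on a dense open subset of $\cI_S$.
\end{lemma}

\begin{proof}
The condition is open and $\cI_S$ is irreducible, so one point suffices. We construct one with $z=0$. First assume that $n_i>c$ holds for the sinks as well.

Let $Y$ generate $S$, with $|Y|\leq c+1$. Of the $n$ scalar equations $\xi\mathcal A=0$, we omit $c+1$ that belong to nodes of $Y$, including at least one from each of these nodes. Let $E'(\Sigma)$ be the space of all $\xi$ that satisfy the remaining equations and $\xi\mathcal B=0$. For $\xi$ supported in $S$, it suffices to satisfy the $c$ equations $\xi B\in Z(S)$ and the $n(S)-c-1$ remaining equations of the nodes in $S$. Hence, $E'(\Sigma)$ always contains a nonzero vector supported in $S$.

Let $\delta(T')\leq c+1$ be the number of omitted equations that belong to nodes of $T'$. The count in Lemma \ref{strata} shows that the pairs $(\Sigma,\xi)$ with $\xi\in E'(\Sigma)$ of type $(S',T')$ form a set of dimension at most
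$$\nu-c(S',T')+\delta(T')\leq\nu+1.$$
Equality requires that $S'=T'$ is a minimum cut containing $Y$. Nonempty fibres of this set over $\mathcal X$ are stable under scaling and have dimension at least $1$. So for generic $\Sigma$, only types with equality occur, and $\dim E'(\Sigma)=1$. Let $\xi$ span this line. Its support is a minimum cut between $Y$ and $S$, so its type is $(S,S)$.

Each omitted equation involves a column of some $A_i$, $i\in Y$, which occurs in no other equation. As $\xi_i\neq0$, we can change these columns so that $\xi$ satisfies the omitted equations too. Afterwards, $E(\Sigma,0)$ is the line spanned by $\xi$.

For sinks of arbitrary state dimension, we first construct $(\Sigma,\xi)$ with $c+1$ states at each sink. We then replace every sink $i$ by a system of the required dimension. For $i\notin S$, we take $\tilde A_i$ invertible. For $i\in S$, we take $\tilde A_i$ with left kernel spanned by one vector $\tilde\xi_i\neq0$, and $\tilde B_i$ with $\tilde\xi_i\tilde B_i=\xi_iB_i$. Since $(\beta K)_i=0$ at a sink, the new network $\tilde\Sigma$ has a mode of type $(S,S)$ at $z=0$. Moreover, the substitutions $\lambda\tilde\xi_i\mapsto\lambda\xi_i$ embed $E(\tilde\Sigma,0)$ into $E(\Sigma,0)$.
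\end{proof}

\begin{lemma}\label{iness}\ \\
If the minimum cut $S$ is not essential, then $\dim E(\Sigma,z)\geq2$ on all of $\cI_S$.
\end{lemma}

\begin{proof}
Set $e(J)=n(J)+m(J)$. For a minimum cut $S'$, let $W(S')$ be the space of all pairs $(\xi,\beta)$ with $\xi$ supported in $S'$ and $\beta\in Z(S')$. It has dimension $e(S')-c$. Fix $(\Sigma,z,[\xi^0])\in\cI_S$ and regard \eqref{mode} for $i\in S$ as a system of $e(S)$ linear equations on $W(S)$. Its solution space embeds into $E(\Sigma,z)$.

Take $J_1,\hdots,J_{c+2}$ from Lemma \ref{disjoint}. The $e(J_a)$ equations of the nodes in $J_a$ hold on $W(S\setminus J_a)$, which has codimension $e(J_a)$ in $W(S)$. They also hold at $(\xi^0,\xi^0B)$, which lies outside this subspace. So their rank is at most $e(J_a)-1$. As the $J_a$ are disjoint, the whole system has rank at most $e(S)-c-2=\dim W(S)-2$.
\end{proof}

\begin{lemma}\label{two}\ \\
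The networks with two modes $(z,\xi)$ and $(z',\xi')$ such that $z\neq z'$ form a set of dimension at most $\nu-c-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{strata}, we may assume that the types are $(S,S)$ and $(S',S')$ for minimum cuts $S,S'$. We also fix the set $R$ of those $i\in S\cap S'$ for which $\xi_i$ and $\xi_i'$ are proportional. The possible $(z,z',[\xi],[\xi'])$ form a set of dimension at most
$$n(S)+n(S')-\sum_{i\in R}(n_i-1).$$
Given these data, $\xi B\in Z(S)$ and $\xi'B\in Z(S')$ impose at least $c$ independent conditions on $B$. For $R=\emptyset$, they impose $2c$, because then $B\mapsto((\xi B)_S,(\xi'B)_{S'})$ is surjective.

For $i\in S\cap S'$, the vectors $(\xi_i,(\xi BK)_i)$ and $(\xi'_i,(\xi'BK)_i)$ cannot be proportional, since \eqref{mode} would then give $z=z'$. This has two consequences. First, \eqref{mode} imposes $n(S)+n(S')$ independent conditions on $(A,C)$. Second, $R$ contains no sink, so $n_i-1\geq c$ for $i\in R$. Whether or not $R$ is empty, the total dimension is at most $\nu-2c\leq\nu-c-1$.
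\end{proof}

These three lemmata yield the min-cut law.

\begin{theorem}\label{main}\ \\
Let $K$ and $L$ be arbitrary with $c\geq1$, and assume $n_i>c$ for every node that is not a sink. Then the network is reachable with probability
$$\cP=1-\gamma\,t^c+O(t^{c+1}),$$
where $\gamma$ is the number of minimum cuts generated by at most $c+1$ nodes.
\end{theorem}

\begin{proof}
Let $\cU'\subset\cU$ consist of the points with more than one preimage under $\pi$. At such a point, either two values of $z$ occur or the fibre has positive dimension. Lemma \ref{two} and $\dim\cI=\nu-c$ give $\dim\cU'\leq\nu-c-1$.

Set $\cI^\circ=\cI\setminus\pi^{-1}(\cU')$. The unique preimage of a rational point of $\cU\setminus\cU'$ is fixed by the Frobenius map. So $\cU\setminus\cU'$ and $\cI^\circ$ have the same number of rational points.

If a minimum cut $S$ is not essential, $\cI_S$ does not meet $\cI^\circ$, by Lemma \ref{iness}. If $S$ is essential, then $\pi$ has finite fibres on the dense open set from Lemma \ref{ess}, because $z$ is an eigenvalue of $\mathcal A$. The part of this open set above $\cU'$ thus has dimension at most $\nu-c-1$, and hence so has $\cI_S\setminus\cI^\circ$. All other pieces of $\cI$ have dimension at most $\nu-c-1$ as well. By Lemmata \ref{lw} and \ref{strata}, the set $\cU$ has $\gamma q^{\nu-c}+O(q^{\nu-c-1})$ rational points.
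\end{proof}

\section{Probability of Reachability and Minimality over a Fixed Field}

We now let the state dimensions grow, at arbitrary relative rates. In this section, implied constants depend only on the sizes of $K,L,M$. In particular, they are independent of the $n_i$ and of $\F$.

\begin{definition}\ \\
Let $\bar Q$ and $\bar P$ be block diagonal constant matrices with independent uniform blocks of sizes $m_i\times m_i$ and $p_i\times m_i$ over the field with $q^d$ elements. Denote by $\rho_d$ the probability that the first of the matrices
\begin{equation}\label{local}
[\,\bar Q-K\bar P\ \ L\,],\qquad\begin{pmatrix}\bar Q-K\bar P\\ M\bar P\end{pmatrix}
\end{equation}
has rank less than $m$, and by $\sigma_d$ the probability that at least one of them does.
\end{definition}

The choice $\bar Q=I$, $\bar P=0$ shows that $\rho_d\leq\sigma_d<1$.

\begin{lemma}\label{first}\ \\
With sums over all cuts, one has
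$$\rho_d\leq2\sum_St^{d(c(S)+1)},\qquad\sigma_d\leq\rho_d+2\sum_St^{d(c^*(S)+1)}.$$
\end{lemma}

\begin{proof}
A nonzero kernel contains at least $q^d/2$ nonzero vectors, so it suffices to bound the expected number of these.

Let $\beta\neq0$ with $\beta L=0$, and let $S=\{i\ |\ (\beta_i,(\beta K)_i)\neq0\}$. Then $\beta(\bar Q-K\bar P)=0$ has probability $t^{dm(S)}$, and $\beta$ is one of the $q^{d(m(S)-c(S))}$ elements of $Z(S)$. For the second matrix, let $\zeta$ be one of the at most $q^{dm(S)}$ column vectors with support $S$. Then $v=\bar Q\zeta$ and $w=\bar P\zeta$ are independent and uniform among the vectors supported in $S$. Hence, $v=Kw$ and $Mw=0$ hold with probability $t^{d(m(S)+c^*(S))}$.
\end{proof}

A polynomial is called \textbf{multilinear} if its degree in each variable is at most $1$. In the next lemma, we reveal the variables in the order of increasing degree. This makes the estimate independent of the largest degree.

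\begin{lemma}\label{sieve}\ \\
Let $1\leq h\leq h_1\leq\cdots\leq h_s$. Let $x_1,\hdots,x_s\in\F[z]$ be independent, where $x_j$ is a fixed polynomial plus a uniform polynomial of degree less than $h_j$, and $\deg x_j\leq ah_j$. Let $\mathcal G\subset\F[X_1,\hdots,X_s]$ be a family of multilinear polynomials with greatest common divisor $1$. Then the probability that some prime of degree greater than $h$ divides all $g(x)$, $g\in\mathcal G$, is at most $t^h$ times a constant depending only on $s$ and $a$.
\end{lemma}

\begin{proof}
In this proof, $f$ runs through the primes of degree greater than $h$, and constants depend on $s$ and $a$. For $y\in\F[z]$, set $\omega(y)=\min(1,\sum_{f\mid y}t^{\deg f})$, so that $\omega(0)=1$.

\textbf{Claim:} If $0\neq g\in\F[X_1,\hdots,X_j]$ has degree at most $2$ in each variable, the expectation of $\omega(g(x))$ is $O(t^h)$.

This is clear for $j=0$. For the induction step, let $g_0$ be the leading coefficient of $g$ with respect to $X_j$ and fix $x_1,\hdots,x_{j-1}$. If $g_0(x)=0$, then $\omega(g(x))\leq\omega(g_0(x))$. Otherwise, $g(x)=0$ has probability at most $2t^{h_j}$. A prime $f\nmid g_0(x)$ of degree $d\leq h_j$ divides $g(x)$ with probability at most $2t^d$. These primes contribute at most $2\sum_{d>h}q^dt^{2d}\leq2t^h$. A nonzero $g(x)$ has degree at most $2sah_j$, so its prime factors of degree greater than $h_j$ contribute at most $2sa\,t^{h_j}$. Altogether, the conditional expectation is at most $\omega(g_0(x))+O(t^h)$, which proves the claim.

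We prove the lemma by induction on $s$, the case $s=0$ being trivial. Write $g=u_gX_s+v_g$. The family of all $u_g,v_g$ has greatest common divisor $1$. By induction, except with probability $O(t^h)$, no $f$ divides all its values. It therefore remains to consider primes $f$ that divide all $g(x)$ but not all $u_g(x)$, and we may assume $u_g\neq0$ for some $g$.

There is $g'\in\mathcal G$ with $b:=u_gg'-u_{g'}g\neq0$. Otherwise, an irreducible factor of $g$ involving $X_s$ would divide every member of $\mathcal G$. The polynomial $b=u_gv_{g'}-u_{g'}v_g$ does not involve $X_s$. Fix $x_1,\hdots,x_{s-1}$. Each prime under consideration divides $b(x)$ and confines $x_s$ to one residue class, an event of probability at most $t^{\min(\deg f,h_s)}$. If $b(x)\neq0$, at most $2sa$ of these primes have degree greater than $h_s$. In every case, the conditional probability is at most $\omega(b(x))+2sa\,t^{h_s}$, and the claim finishes the proof.
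\end{proof}

\begin{theorem}\label{euler}\ \\
Set $h=\lfloor\min_in_i/(2m+2)\rfloor$ and $\Theta=\prod_{i=1}^N\prod_{j\geq m_i}(1-t^j)$. If $c\geq1$, then
$$\cP=\cP_\infty+O(t^{h/2}),\qquad\text{where}\quad\cP_\infty=\Theta\prod_{d\geq1}(1-\rho_d)^{\varphi_d}.$$
If also $c^*\geq1$, then
$$\cP^{\min}=\Theta\prod_{d\geq1}(1-\sigma_d)^{\varphi_d}+O(t^{h/2}).$$
Both products are positive over every finite field.
\end{theorem}

\begin{proof}
Lemma \ref{first} gives $\rho_d=O(t^{2d})$. Together with $\rho_d<1$, this shows that $\cP_\infty>0$. For the estimate, we may assume $h\geq1$.

By Theorem \ref{single}, all nodes are reachable with probability $\Theta+O(t^h)$. We condition on this and apply Lemma \ref{free} to node $i$ with $h_i=\lfloor n_i/(m+1)\rfloor\geq2h$. After discarding an event of probability $O(t^h)$ and fixing the degrees and the higher coefficients, the entries of the $Q_i$ and $P_i$ are as in Lemma \ref{sieve}, with $a=2m+2$. Call a prime \textbf{bad} if $[\,Q-KP\ \ L\,]$ has rank less than $m$ modulo this prime. By Proposition \ref{crit}, we need the probability that there is no bad prime.

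The $m\times m$-minors of the first matrix in \eqref{local} are multilinear in the entries of the blocks of $\bar Q$ and $\bar P$. A nonconstant common factor would be multilinear too. Solving it for one variable shows that it would vanish with probability at least $t^d/2$ for large $d$, which contradicts $\rho_d=O(t^{2d})$. So by Lemma \ref{sieve}, a bad prime of degree greater than $h$ exists with probability $O(t^h)$.

Let $g$ run through the monic square-free polynomials, and call $g$ bad if all its prime factors are bad. For $\deg g\leq2h$, the entries of the $Q_i$ and $P_i$ are independent and uniform modulo $g$. So $g$ is bad with probability exactly $\rho(g)=\prod_{f\mid g}\rho_{\deg f}$. With the M\"obius function $\mu$, set
$$\Lambda=\sum_{g\ \text{bad},\ \deg g\leq h}\mu(g).$$
If there is no bad prime of degree at most $h$, then $\Lambda=1$. If $f$ is such a prime, pairing $g$ with $fg$ shows that $|\Lambda|$ is at most the number of bad $g$ with $h<\deg g\leq2h$. Taking expectations, the probability that there is no bad prime equals
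$$\sum_g\mu(g)\rho(g)+O\Big(t^h+\sum_{\deg g>h}\rho(g)\Big).$$
The main term is $\prod_d(1-\rho_d)^{\varphi_d}$, and
$$\sum_{\deg g>h}\rho(g)\leq t^{h/2}\prod_{d\geq1}(1+q^{d/2}\rho_d)^{\varphi_d}=O(t^{h/2}).$$
This proves the first formula. For the second, call a prime bad if either matrix of Proposition \ref{crit} has rank less than $m$ modulo it. Apply Lemma \ref{sieve} to the two families of minors separately, and repeat the argument with $\sigma_d=O(t^{2d})$ in place of $\rho_d$.
\end{proof}

Thus, $c\geq1$ is necessary and sufficient for a positive limiting proportion of reachable networks, even over the binary field. The bounds in part (a) below have no hidden dependence on the size of the network.

\begin{corollary}\label{bounds}\ \\
Let $c\geq1$.
\begin{itemize}
\item[(a)] One has $1-6\sum_St^{c(S)}\leq\cP_\infty\leq\exp(-t^c)$.
\item[(b)] One has $\cP_\infty=1-\gamma t^c+O(t^{c+1})$. Moreover, the error term in Theorem \ref{main} is uniform in the state dimensions for $\min_in_i\geq4(c+1)(m+1)$.
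\end{itemize}
\end{corollary}

\begin{proof}
(a) The lower bound follows from $1-\cP_\infty\leq2\sum_it^{m_i}+\sum_dq^d\rho_d$, Lemma \ref{first} and $m_i\geq c(\{i\})$. For the upper bound, let $S$ be a minimum cut. If $m(S)=c$, then $S$ is a single node with $m_i=c$, and $\Theta\leq1-t^c$. Otherwise, reveal all but $c+1$ of the $m(S)$ columns of $\bar Q-K\bar P$ that belong to $S$, over the field $\F$. Some nonzero $\beta\in Z(S)$ annihilates them. It annihilates the other $c+1$ with probability at least $t^{c+1}$. Hence, $\cP_\infty\leq(1-t^{c+1})^q\leq\exp(-t^c)$.

(b) In the stated range, Theorem \ref{euler} gives $\cP=\cP_\infty+O(t^{c+1})$. Compare this with Theorem \ref{main} for the single choice $n_i=4(c+1)(m+1)$.
\end{proof}

\section{Application to Special Interconnections and Convolutional Codes}
\subsection{Parallel, Series and Tree Connections}

Consider a rooted tree with $N$ edges, directed away from the root, and place a node with $r$ inputs and $r$ outputs on each edge. The edges at the root receive $u$, and every other edge receives the output of its predecessor. A star centred at the root gives the parallel connection, and a path starting at the root gives the series connection. A \textbf{pendant edge} of a tree is an edge that contains a vertex of degree $1$.

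\begin{corollary}\label{tree}\ \\
If $n_i>r$ for every node that feeds another one, a tree connection is reachable with probability $1-\gamma t^r+O(t^{r+1})$, where $\gamma$ is the number of subtrees with at least one and at most $r+1$ pendant edges.
\end{corollary}

\begin{proof}
For a set $S$ of edges, $c(S)$ is $r$ times the number of its connected components. So $c=r$, and the minimum cuts are the subtrees. A subset of a subtree generates it if and only if it contains all pendant edges of the subtree.
\end{proof}

For the star, all nodes are sinks, and we recover \eqref{lieb} for all state dimensions. By the definition of $\gamma$, every network satisfies $\gamma\leq\sum_{y=1}^{c+1}\binom Ny$. So, to leading order, the parallel connection is the least likely to be reachable among all networks with given $N$ and $c$ that satisfy \eqref{H}.

\begin{example}\ \\
The series connection has $\gamma=\binom{N+1}{2}$. Since every cut is a union of intervals, $\sum_St^{c(S)}\leq\exp(\gamma t^r)-1$. By Corollary \ref{bounds}, $\cP_\infty$ tends to $1$ over any fixed field as soon as $r-2\log_qN\to\infty$.

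For $r=1$, the first matrix in \eqref{local} has full rank if and only if one of the products $\bar P_1\cdots\bar P_{j-1}\bar Q_{j+1}\cdots\bar Q_N$ is nonzero. Sorting by the first vanishing $\bar P_j$ gives
$$\cP_\infty=\prod_{j\geq1}(1-t^j)^N\prod_{d\geq1}\left((1-t^d)^{N-1}(1+(N-1)t^d)\right)^{\varphi_d}.$$
\end{example}

\begin{example}\ \\
The condition $n_i>c$ cannot be weakened to $n_i\geq c$. Let $r=1$ and let node $1$ feed nodes $2$ and $3$, so that $\gamma=6$. For $n_1=1$, the network is reachable exactly if $B_1\neq0$, $C_1\neq0$, nodes $2$ and $3$ are reachable and $Q_2,Q_3$ are coprime. This has probability $1-5t+O(t^2)$.
\end{example}

\subsection{Concatenated Convolutional Codes}

Rosenthal and York \cite{ry} associate a convolutional code with every linear system. They show that its degree equals the state dimension if and only if the system is reachable. In that case, non-catastrophicity of the code is equivalent to observability. The code of a network is the \textbf{concatenation} of the codes of its nodes along $(K,L,M)$.

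Encoders usually have a feedthrough term, $w_i=C_ix_i+D_iv_i$. We allow any block diagonal $D$ for which the network is \textbf{well-posed}, i.e. $I-KD$ is invertible. It may be fixed, or random and independent of $\Sigma$.

\begin{theorem}\ \\
Let $c,c^*\geq1$. The probability that the concatenated code has the full degree $n$ is given by Theorems \ref{main} and \ref{euler}, under their hypotheses. Given that it has degree $n$, the probability that it is non-catastrophic tends to
$$\prod_{d\geq1}\left(\frac{1-\sigma_d}{1-\rho_d}\right)^{\varphi_d}>0$$
as $\min_in_i\to\infty$. For fixed state dimensions with $c^*<c<\min_in_i$, this conditional probability equals $1-\gamma^*t^{c^*}+O(t^{c^*+1})$.
\end{theorem}

\begin{proof}
For $D=0$, this follows from \cite{ry}, Theorem \ref{euler}, Theorem \ref{main} and its dual. For general $D$, eliminating $v$ gives the matrices $\mathcal A,\mathcal B,\mathcal C$ of the interconnection
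$$K'=(I-KD)^{-1}K,\qquad L'=(I-KD)^{-1}L,\qquad M'=M(I-DK)^{-1}.$$
It has the same sinks, and $\beta\mapsto\beta(I-KD)$ maps $Z(S)$ onto the corresponding space for $(K',L')$. So all $c(S)$, and dually all $c^*(S)$, are unchanged. With $\hat P=\bar P+D\bar Q$, one has
\begin{align*}
(I-KD)[\,\bar Q-K'\bar P\ \ L'\,]&=[\,\bar Q-K\hat P\ \ L\,],\\
M'\bar P+MD(\bar Q-K'\bar P)&=M\hat P.
\end{align*}
As $(\bar Q,\hat P)$ is again uniform, $\rho_d$ and $\sigma_d$ are unchanged too. All error terms are uniform in the entries of $K',L',M'$, so we may average over $D$.
\end{proof}

\subsection{Networks without a Polynomial Formula}

In view of Theorem \ref{single}, one might hope that $\cP$ is always a polynomial in $t$. This fails in a strong sense. Let $\mathsf R$ be the ring obtained from $\mathbb Z[q]$ by inverting all $q^j-q$ with $j\geq2$, regarded as a ring of functions on prime powers. For a graph $G$, let $y_G(q)$ be the number of points over $\F$ at which $\sum_T\prod_{e\notin T}X_e$ is nonzero, where $T$ runs through the spanning trees. Belkale and Brosnan \cite{bb} proved that the $\mathsf R$-module generated by the $y_G$ contains the point counting function of every scheme of finite type over $\mathbb Z$.

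\begin{theorem}\ \\
Consider the networks with $K=0$, $n_i=1$, $m_i=2$ and entries of $L$ in $\{0,\pm1\}$. The $\mathsf R$-algebra generated by their probabilities $\cP$ contains the point counting function of every scheme of finite type over $\mathbb Z$. In particular, one of these probabilities is not a rational function of $t$, even if finitely many characteristics are excluded.
\end{theorem}

\begin{proof}
For $J\subset V$, let $\theta_J$ be the probability that the rows $B_iL_i$, $i\in J$, are independent. Grouping the nodes by the value of the scalar $A_i$ shows that the subnetwork on $J$ is reachable with probability
$$t^{|J|}\sum_\Pi q(q-1)\cdots(q-|\Pi|+1)\prod_{I\in\Pi}\theta_I,$$
where $\Pi$ runs through the partitions of $J$. The partition with one block contributes $t^{|J|-1}\theta_J$. By induction, all $\theta_J$ lie in the algebra.

Let $G$ be a connected graph with edge set $V$, and let the rows of $[\,-R\ \ I\,]$ be its signed fundamental cycles for some spanning tree. Let $a_i$ and $b_i$ be the $i$-th rows of $\binom IR$ and $\binom{-R^\top}{I}$, and set $L_i=\operatorname{diag}(a_i,b_i)$. For $B_i=(\lambda_i,\eta_i)$, a Schur complement and the Cauchy-Binet formula give the polynomial identity
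$$\det(BL)=\prod_i\lambda_i\cdot\det\Big(\sum_i\frac{\eta_i}{\lambda_i}\,b_i^\top b_i\Big)=\sum_T\prod_{i\in T}\lambda_i\prod_{i\notin T}\eta_i.$$
Sorting by the set $J=\{i\ |\ \lambda_i=0\}$ yields
$$q^{2N}\theta_V=(q-1)^N\sum_{J\subset V}y_{G-J}(q).$$
Disconnected graphs have $y_G=0$. By induction on the number of edges, all $y_G$ lie in the algebra, and \cite{bb} gives the first statement. For the second, consider the scheme $X^2+1=0$.
\end{proof}

\section{Conclusion}

The minimum cuts of an interconnection determine both the exponent and the leading coefficient of the probability that a random network is unreachable. Over a fixed field, the limiting probabilities of reachability, minimality and non-catastrophicity are Euler products of rank probabilities of constant matrices.

Three questions remain. When \eqref{H} fails, Theorem \ref{exponent} gives the exponent, but we have no combinatorial description of $\bar\gamma$. For $c=c^*$, the leading coefficient for minimality also depends on the components that the unreachable and the unobservable networks have in common. Finally, our arguments use the independence of the nodes, so they do not cover networks in which one system is repeated.

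\begin{thebibliography}{99}
\bibitem{byz} Balli H, Yan X, Zhang Z (2009) On randomized linear network codes and their error correction capabilities. IEEE T Inform Theory 55:3148-3160

\bibitem{bb} Belkale P, Brosnan P (2003) Matroids, motives, and a conjecture of Kontsevich. Duke Math J 116:147-188

\bibitem{eke} Ekedahl T (1991) An infinite version of the Chinese remainder theorem. Comment Math Univ St Pauli 40:53-59

\bibitem{fh} Fuhrmann PA, Helmke U (2015) The Mathematics of Networks of Linear Systems. Springer, New York

\bibitem{hjl} Helmke U, Jordan J, Lieb J (2016) Probability estimates for reachability of linear systems defined over finite fields. Adv Math Commun 10(1):63-78

\bibitem{lw} Lang S, Weil A (1954) Number of points of varieties in finite fields. Amer J Math 76:819-827

\bibitem{l1} Lieb J (2017) The probability of primeness for specially structured polynomial matrices over finite fields with applications to linear systems and convolutional codes. Math Control Signals Syst 29. arXiv:1609.02310

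\bibitem{l2} Lieb J (2017) Uniform probability and natural density of mutually left coprime polynomial matrices over finite fields. arXiv:1702.08312

\bibitem{l3} Lieb J (2017) Counting Polynomial Matrices over Finite Fields. Dissertation, W\"urzburg University Press

\bibitem{lin} Lin CT (1974) Structural controllability. IEEE T Automat Contr 19:201-208

\bibitem{lov} Lov\'asz L (1977) Flats in matroids and geometric graphs. In: Combinatorial Surveys. Academic Press, London, pp 45-86

\bibitem{poo} Poonen B (2003) Squarefree values of multivariable polynomials. Duke Math J 118:353-373

\bibitem{ry} Rosenthal J, York EV (1999) BCH convolutional codes. IEEE T Inform Theory 45:1833-1844

\bibitem{sh} Sundaram S, Hadjicostis CN (2013) Structural controllability and observability of linear systems over finite fields with applications to multi-agent systems. IEEE T Automat Contr 58:60-73

\bibitem{zz} Zhang Y, Zhou T (2018) Structural controllability of a networked dynamic system with LFT parameterized subsystems. arXiv:1806.03479
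\end{thebibliography}
\end{document}
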